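\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\def\opt{\textup{\textsc{OPT}}}
\def\alg{\textup{\textsc{ALG}}}
\def\galg{\textup{\textsc{G-ALG}}}
\def\astalg{\textup{\textsc{Assort-ALG}}}
\def\palg{\textup{\textsc{Plain-ALG}}}

\begin{document}
\title{Online Allocation of Reusable Resources via a Comparison Principle for Loads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goyal, Iyengar and Udwani showed that reusable resources with arbitrary usage
distributions can be allocated to adversarial arrivals with competitive ratio
$1-1/e-O(\sqrt{\log c_{\min}/c_{\min}})$, where $c_{\min}$ is the smallest
inventory. This holds for matching and for assortments. We give a short,
self-contained proof of their theorem, for their algorithms. It rests on one
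deterministic inequality, proved by a summation by parts. A first application
compares their fluid guide with the offline optimum, without any coupling or
auxiliary random process. A second application analyzes the rounding and shows
that their probability matching subroutine can be left out: it is enough to sample
an assortment from the guide and offer the part that is in stock.
\end{abstract}

\section{Introduction}
In online matching \cite{kvv} and its extensions to large inventories, budgets and
assortments \cite{kp,msvv,gnr}, the optimal competitive ratio is $1-1/e$. In these
models an allocated unit is gone for good. When units are rented and come back
after a random time, the inventory no longer moves in one direction, and the
classical charging arguments do not apply as they stand.

Goyal, Iyengar and Udwani \cite{giu} proved that $1-1/e$ is still attainable for
large inventories, whatever the usage distributions. Their algorithm rounds the
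decisions of a deterministic fluid \emph{guide}. The purpose of this note is to
simplify its analysis. We first fix the model and recall earlier work, then state
the theorem and the inequality behind our proof. Section~\ref{sec:analysis}
contains the analysis, and Section~\ref{sec:asst} checks that it applies to the
assortment algorithms.

\subsection{Model, Notation, and Prior Algorithms}
Each resource $i$ in a finite set $I$ has $c_i$ identical units and a usage
distribution $F_i$. Let $c_{\min}=\min_i c_i$. Customers $t=1,\dots,T$ arrive at
times $a(1)<\dots<a(T)$, in a sequence fixed in advance by an adversary. Arrival
$t$ reveals a downward closed family $\mathcal F_t\ni\emptyset$ of feasible
assortments and a choice model $\phi_t$. The algorithm offers a set
$S\in\mathcal F_t$ of resources that each have an available unit. Independently of
the past, the customer takes at most one unit, choosing resource $i$ with
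probability $\phi_t(S,i)$, where $\phi_t(S,i)=0$ for $i\notin S$. We call this a
\emph{sale} of $i$. As in \cite{giu}, choices are \emph{substitutable}:
\[
\phi_t(S',i)\ge\phi_t(S,i)\qquad\text{for } i\in S'\subseteq S .
\]
A unit of $i$ sold to $t$ receives an independent duration $d\sim F_i$ and is
available again from time $a(t)+d$. The sale earns a non-negative reward, which may
depend on $d$ and has finite mean $r_i$. Since $d$ is independent of the sale, the
expected reward of a policy is the sum over $i$ of $r_i$ times its expected number
of sales of $i$. \emph{Online $b$-matching} is the case where $\mathcal F_t$
consists of $\emptyset$ and the singletons $\{i\}$ of neighbors of $t$, with
$\phi_t(\{i\},i)=1$.

An online algorithm knows $c_i$, $r_i$ and $F_i$. It also has an oracle which, given
prices $\pi\in\mathbb R_+^I$, returns a set attaining
\[
R_t(\pi)=\max_{S\in\mathcal F_t}\ \sum_i\pi_i\,\phi_t(S,i).
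\]
The function $R_t$ is non-decreasing in $\pi$. By substitutability, a maximizer
remains one when resources of price zero are deleted from it. The benchmark \opt\ is
the best policy that knows all arrivals in advance but learns choices and durations
only as they are realized. The name of a policy also denotes its expected reward.
Logarithms are natural.

For a sequence $u=(u_1,\dots,u_T)$ of amounts of resource $i$, define its
\emph{load} at $t$ by
\[
L_{it}(u)=\sum_{\tau\le t}q_i(\tau,t)\,u_\tau,\qquad\text{where}\quad
q_i(\tau,t)=\begin{cases}1-F_i\big(a(t)-a(\tau)\big)&\text{if }\tau<t,\\
1&\text{if }\tau=t.\end{cases}
\]
For $\tau<t$, the weight $q_i(\tau,t)$ is the probability that a unit sold to $\tau$
is still away when $t$ arrives. It is non-decreasing in $\tau$ and non-increasing
in $t$.

\subsubsection*{Prior Algorithms}
Greedy is $1/2$-competitive in this model \cite{gong}. For deterministic durations
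and large inventories, inventory balancing achieves $1-1/e$ \cite{fns19}. Rank Based
Allocation \cite{rba} numbers the units of each resource and discounts its reward
according to the highest available unit. The guide of \cite{giu} applies that rule
to fluid inventories.\footnote{Recent work on small inventories
\cite{btw,cheng,chowdhury} does not give $1-1/e$ for general usage distributions.}

The analysis in \cite{giu} takes three results from an early version of
\cite{rba}: a path-based certificate, a coupling with \opt, and a monotonicity
lemma for a single-unit random process. It then introduces a generalized random
process and its fluid counterpart, and proves three more lemmas about them. For
assortments it adds a subroutine, Probability Match, which keeps a stock-out of one
resource from raising the demand for another. Feng, Niazadeh and Saberi
\cite{fns24} use a similar device for Bayesian arrivals. The journal version
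\cite{rba}, which also treats multi-unit demands, and the recent tutorial \cite{nu}
continue to handle stochastic durations through an LP-free certificate of this kind.

\subsection{Our Contributions}
We reprove the main theorem of \cite{giu}. The algorithms \galg, \alg\ and \astalg\
are theirs, and \palg\ is a simplified variant. All four are defined below.

\begin{theorem}\label{main}
For arbitrary usage distributions, \alg\ for online $b$-matching, and \astalg\ and
\palg\ for online assortments, are $(1-1/e-\delta)$-competitive with
$\delta=O\big(\sqrt{\log c_{\min}/c_{\min}}\big)$. Explicitly, for $c_{\min}\ge3$
each of them earns at least
\begin{equation}\label{bound}
\Big(1-\frac1e\Big)\cdot\frac{c_{\min}-1}{c_{\min}+1}\cdot
\frac{\opt}{1+10\sqrt{\log c_{\min}/c_{\min}}}\,.
\end{equation}
The limit $1-1/e$ as $c_{\min}\to\infty$ is best possible.
\end{theorem}

We state the guide once, for assortments, since matching is a special case. It gives
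an amount $y_{ikt}$ of unit $k\in[c_i]$ of resource $i$ to arrival $t$. Write
$y_{ik}=(y_{ikt})_t$, and call the unit \emph{full} at $t$ if $L_{it}(y_{ik})=1$. Let
$g_i(k)=e^{-k/c_i}$.

\begin{algorithm}[ht]
\SetAlgoNoLine
\For{each arrival $t$}{
 Set $y_{ikt}=0$ for all $i,k$, and $w_t(A)=0$ for all $A\in\mathcal F_t$\;
 \While{the total weight of $w_t$ is less than $1$}{
  For each $i$, let $z_i$ be its highest unit that is not full ($z_i=0$ if all are
  full), and let $\pi_i=r_i\big(1-g_i(z_i)\big)$\;
  Choose $A\in\mathcal F_t$, possibly empty, that attains $R_t(\pi)$ and contains no
  $i$ with $z_i=0$\;
  Raise $w_t(A)$ at rate $1$, and $y_{i,z_i,t}$ at rate $\phi_t(A,i)$ for each
  $i\in A$, until one of these units is full or the total weight is $1$\;
 }
 Output the probability distribution $w_t$\;
}
\caption{\galg}
\end{algorithm}

Each round of the while loop except the last fills a unit, so the loop ends. Loads
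do not increase between arrivals, so no unit ever has load above $1$. Hence
\begin{equation}\label{guide}
x_{it}:=\sum_k y_{ikt}=\sum_A w_t(A)\,\phi_t(A,i)
\qquad\text{satisfies}\qquad L_{it}(x_i)\le c_i ,
\end{equation}
where $x_i=(x_{it})_t$. The guide is deterministic, and its reward is
$\galg=\sum_{i,t}r_ix_{it}$.

Let $\delta_i=10\sqrt{\log c_i/c_i}$. At arrival $t$, each of the three actual
algorithms samples $A$ from $w_t$ and finds the set $S$ of resources in $A$ that
have an available unit. They differ only in the last step.\footnote{Where the
pseudocode and the prose of \cite{giu} differ in detail, we follow the prose: the
guide maximizes expected revenue at the reduced prices, it is credited with returns
of duration zero, and \alg\ selects $i$ with probability $x_{it}/(1+\delta_i)$. The
available fraction of a unit, which is the state variable in \cite{giu}, is our
$1-L_{it}(y_{ik})$.}
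\begin{itemize}
\item \alg\ (matching only): if $S=\{i\}$, match $t$ to $i$ with probability
$1/(1+\delta_i)$.
\item \astalg: offer a random subset of $S$, computed by Probability Match, so that
each $i\in S$ is sold with probability exactly $\phi_t(A,i)/(1+\delta_i)$.
\item \palg: offer $S$.
\end{itemize}

The contribution of this note is Lemma~\ref{compare} below and its two applications.
The first replaces the certificate, the coupling, the random processes and all the
lemmas about them. The second makes Probability Match unnecessary. For non-reusable
resources it is known that sold-out products can simply be dropped from an
assortment \cite{gltw,ft}. With reuse, the difficulty raised in \cite{giu,fns24} is
that the diverted demand changes future availability.

The remaining ingredients are not new. Splitting each reward in the proportions
$1-g_i(k)$ and $g_i(k)$ is the accounting of \cite{giu}, which goes back to
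\cite{msvv,bjn}. The tail bound is the usual exponential supermartingale argument
\cite{freedman}, which we write out.

\subsection{The Comparison Principle}
If one allocation has just overtaken another in total amount, then its mass was
handed out later, so more of it is still away. This is a fluid form of the ``greedy
stays ahead'' argument of interval scheduling. Stochastic relatives, proved by
coupling, appear in the comparison of queues \cite{sonderman} and in
\cite{gong,rba,btw}. The version below involves no probability.

\begin{lemma}\label{compare}
Fix a resource $i$ and let $u,v\in\mathbb R_+^T$. Suppose that
$L_{it}(u)\le L_{it}(v)$ at every $t$ with $u_t>v_t$. Then
$\sum_tu_t\le\sum_tv_t$.
\end{lemma}
\begin{proof}
Let $D_t=\sum_{\tau\le t}(u_\tau-v_\tau)$. If the claim fails, take the first $t$
with $D_t>0$. Then $u_t>v_t$. Summation by parts gives
\[
L_{it}(u)-L_{it}(v)=D_t-\sum_{\tau<t}\big(q_i(\tau+1,t)-q_i(\tau,t)\big)D_\tau
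\ \ge\ D_t>0,
\]
because $q_i(\tau,t)$ is non-decreasing in $\tau$ and $D_\tau\le0$ for $\tau<t$.
This contradicts the hypothesis.
\end{proof}

\section{Analysis for Online Allocation with Reusability}\label{sec:analysis}
Both lemmas of this section hold in the general model with customer choice.

\begin{lemma}\label{galgvopt}
On every instance, $(1-1/e)\,\opt\le(1+1/c_{\min})\,\galg$.
\end{lemma}
\begin{proof}
Let $o_{it}$ be the probability that \opt\ sells $i$ to $t$, so that
$\opt=\sum_{i,t}r_io_{it}$. We use only that
\begin{equation}\label{lp}
L_{it}(o_i)\le c_i\qquad\text{and}\qquad
\sum_i\pi_io_{it}\le R_t(\pi)\quad\text{for all }\pi\ge0 .
\end{equation}
The first holds because $L_{it}(o_i)$ is the expected number of units of $i$ that
are away when $t$ arrives or are sold to $t$. The second holds because
$o_{it}=\E\,\phi_t(S,i)$, where $S$ is the set that \opt\ offers to $t$.

Let $z_{it}$ be the highest unit of $i$ that is not full once the guide has finished
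with $t$, or $0$ if all are full. We first claim that
\begin{equation}\label{arrival}
\sum_{i,t}r_i\big(1-g_i(z_{it})\big)o_{it}\ \le\
\sum_{i,k,t}r_i\big(1-g_i(k)\big)y_{ikt}.
\end{equation}
Fix $t$. As the total weight of $w_t$ rises from $0$ to $1$, the right side grows at
rate $R_t(\pi)$, where $\pi$ is the current price vector. Prices only fall during
the loop, so this rate is at least the value of $R_t$ at the final prices
$r_i(1-g_i(z_{it}))$. By \eqref{lp}, that value is at least the contribution of $t$
to the left side. This proves \eqref{arrival}.

Next fix a unit $k$ of $i$. Let $u_t=o_{it}/c_i$ if $z_{it}<k$, and $u_t=0$
otherwise. Whenever $u_t>0$ the unit is full, so $L_{it}(u)\le1=L_{it}(y_{ik})$ by
\eqref{lp}. Lemma~\ref{compare} gives
\[
\sum_{t:\,z_{it}<k}o_{it}\ \le\ c_i\sum_ty_{ikt}.
\]
Multiply by $r_i\big(g_i(k-1)-g_i(k)\big)$ and sum over $k$ and $i$. The left side
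telescopes. On the right we use
\begin{equation}\label{slope}
g_i(k-1)-g_i(k)=(1-e^{-1/c_i})\,g_i(k-1)\le g_i(k-1)/c_i .
\end{equation}
The result is
\begin{equation}\label{resource}
\sum_{i,t}r_i\big(g_i(z_{it})-1/e\big)o_{it}\ \le\
\sum_{i,k,t}r_i\,g_i(k-1)\,y_{ikt}.
\end{equation}
Now add \eqref{arrival} and \eqref{resource}. The left sides sum to $(1-1/e)\opt$.
On the right, the coefficient of $r_iy_{ikt}$ is $1+g_i(k-1)-g_i(k)$, which is at
most $1+1/c_i$ by \eqref{slope}.
\end{proof}

We turn to the rounding. Let $\mathcal H_t$ record everything about the arrivals
before $t$: the algorithm's random bits, the choices, and the entire durations of
the sales made. It determines which resources are available at $t$. Let $p_{it}$ be
the probability, given $\mathcal H_t$, that $i$ is sold to $t$. Say that an
algorithm \emph{follows the guide} if
\begin{equation}\label{follow}
p_{it}\ge\frac{x_{it}}{1+\delta_i}\qquad\text{whenever $i$ is available at $t$.}
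\end{equation}
No upper bound on $p_{it}$ is required. Extra demand may make stock-outs frequent,
and the next proof does not try to rule this out. It shows that a stock-out is
harmless when the load is high and unlikely when the load is low.

\begin{lemma}\label{round}
If an algorithm follows the guide and $c_i\ge3$, then its expected number of sales
of $i$ is at least $\frac{1-1/c_i}{1+\delta_i}\sum_tx_{it}$.
\end{lemma}
\begin{proof}
We drop the index $i$. Call arrival $t$ \emph{unlucky} if the resource is
unavailable at $t$ although $L_t(p)\le c/(1+\delta)$.

We first show that a fixed $t$ is unlucky with probability at most $1/c$. For
$\tau<t$, let $Z_\tau$ indicate that $\tau$ takes a unit and still holds it when $t$
arrives. Then $Z_\tau$ is determined by $\mathcal H_{\tau+1}$, and
\[
\E\big[(1+\delta)^{Z_\tau}\mid\mathcal H_\tau\big]=1+\delta\,q(\tau,t)p_\tau
\le e^{\delta q(\tau,t)p_\tau}.
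\]
By successive conditioning,
$M=\prod_{\tau<t}(1+\delta)^{Z_\tau}e^{-\delta q(\tau,t)p_\tau}$ has $\E M\le1$. Put
$\varepsilon=\delta/(1+\delta)$. If $t$ is unlucky, then $\sum_{\tau<t}Z_\tau=c$ and
$\delta L_t(p)\le\varepsilon c$, so
\[
\log M\ \ge\ c\big(-\log(1-\varepsilon)-\varepsilon\big)\ \ge\
\frac{c\,\varepsilon^2}{2}=\frac{50\log c}{(1+\delta)^2}\ \ge\ \log c .
\]
The last step uses $\delta\le10/\sqrt e<\sqrt{50}-1$. Markov's inequality gives the
bound $1/c$.

Now fix a sample path. Let $u_t=0$ if $t$ is unlucky, and $u_t=x_t/(1+\delta)$
otherwise. If $u_t>p_t$, then $t$ is not unlucky, and by \eqref{follow} the resource
is unavailable at $t$. Hence $L_t(p)>c/(1+\delta)\ge L_t(u)$, using \eqref{guide}.
Lemma~\ref{compare} gives $\sum_tp_t\ge\sum_tu_t$ on every sample path. The
expectation of the left side is the expected number of sales, and
$\E u_t\ge(1-1/c)\,x_t/(1+\delta)$.
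\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $b$-matching]
The factor $(1-1/c_i)/(1+\delta_i)$ increases with $c_i$ for $c_i\ge3$. So by
Lemmas~\ref{galgvopt} and~\ref{round}, every algorithm that follows the guide earns
at least \eqref{bound}. For matching we have $w_t(\{i\})=x_{it}$, so \alg\ satisfies
\eqref{follow} with equality.

The final sentence of the theorem is the upper bound of Mehta et al.\ \cite{msvv}:
for large $b$, no randomized online algorithm has competitive ratio better than
$1-1/e$ for $b$-matching with unit rewards and non-reusable resources. This is the
special case in which all durations exceed the horizon.
\end{proof}

\section{From Matching to Assortments}\label{sec:asst}
It remains only to verify \eqref{follow} for the two assortment algorithms.

\begin{proof}[Proof of Theorem~\ref{main} for assortments]
Let $V$ be the set of resources available at $t$, and let $i\in V$. For \palg,
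substitutability and \eqref{guide} give
\[
p_{it}=\sum_Aw_t(A)\,\phi_t(A\cap V,i)\ \ge\ \sum_Aw_t(A)\,\phi_t(A,i)=x_{it}.
\]
For \astalg, by definition,
$p_{it}=\sum_Aw_t(A)\,\phi_t(A,i)/(1+\delta_i)=x_{it}/(1+\delta_i)$. Both algorithms
follow the guide, so both earn at least \eqref{bound}.
\end{proof}

Although \palg\ has no use for Probability Match, we check that this subroutine of
\cite{giu} does what the definition of \astalg\ requires. It starts with
$S=A\cap V$, targets $\rho_i=\phi_t(A,i)/(1+\delta_i)$ for $i\in S$, and unassigned
probability $W=1$. While $S\ne\emptyset$, it finds $j\in S$ with the least ratio
$\gamma=\rho_j/\phi_t(S,j)$, reading $0/0$ as $0$, and assigns probability $\gamma$
to offering $S$. It then subtracts $\gamma$ from $W$ and $\gamma\phi_t(S,i)$ from
each $\rho_i$, and deletes $j$ from $S$. The invariant is that $W\ge0$ and
\[
0\le\rho_i\le W\phi_t(S,i)\qquad\text{for all }i\in S .
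\]
It holds initially by substitutability, and it implies $\gamma\le W$. The
subtraction preserves it because $\gamma$ is the least ratio, and the deletion
preserves it by substitutability. So the assigned probabilities sum to at most $1$,
and every resource leaves $S$ with its target met exactly. With the leftover
probability nothing is offered.

We close with two observations on Lemma~\ref{galgvopt}. First, \eqref{lp} holds for
every feasible solution of the expected-occupancy linear program \cite{dssx} and of
its assortment version. So \eqref{bound} holds with the value of that program in
place of \opt. Second, if the oracle is only $\alpha$-approximate, then
\eqref{arrival} holds with its left side multiplied by $\alpha$, and \eqref{bound}
is multiplied by $\alpha$ as well.

\end{document}
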